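% Claude. Autonomous unpublished manuscript
\magnification=\magstep1
\input amstex
\documentstyle{amsppt}
\define\Z{\Bbb Z}
\define\F{\Bbb F}
\define\Q{\Bbb Q}
\define\G{\Bbb G}
\define\OO{\Cal O}
\define\Pic{\operatorname{Pic}}
\define\Tor{\operatorname{Tor}}
\define\Ext{\operatorname{Ext}}
\define\Tot{\operatorname{Tot}}
\define\CE{\operatorname{CE}}

\topmatter
\title The dimensions of stably dualizable groups \endtitle
\abstract
Rognes showed that a topological group $G$ with $E$-locally dualizable suspension spectrum satisfies Poincar\'e duality, with an invertible dualizing spectrum $S^{adG}$. We extend this to H-spaces. For $E=K(n)$ and $p$ odd we then determine which invertible objects occur. H-spaces realize the whole Picard group, and so do groups when $n=1$. For $n\ge2$, a class $(a,b,c)$ in the algebraic Picard group $\Z_p\oplus\Z_p\oplus\Z/(2p^n-2)$ is realized by a group if and only if $a$ is an integer congruent to $c$ modulo~$2$.
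\endabstract
\toc
\head 1. Introduction \endhead
\head 2. Duality theory \endhead
\head 3. Morava modules \endhead
\head 4. Hopf algebras at height one \endhead
\head 5. Integrality \endhead
\head 6. Realization \endhead
\head {\ } References \endhead
\endtoc
\endtopmatter

\document

\head 1. Introduction \endhead

\subhead 1.1. The dimension of a group \endsubhead

The dimension of a compact Lie group can be read off from its stable homotopy type, as the shift that identifies the suspension spectrum with its own dual. Klein \cite{Kl01} studied this shift for topological groups, and Bauer \cite{Ba04} did so for $p$-compact groups.

Rognes \cite{Ro05} treated the $E$-local stable category, for any spectrum $E$. He calls $G$ {\it stably dualizable\/} if $S[G]=L_E\Sigma^\infty G_+$ is dualizable. His main theorem \cite{Ro05, 3.1.4, 3.3.4} gives an equivalence
$$
DG_+\wedge S^{adG}\simeq S[G]
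$$
in which $S^{adG}$ is invertible. The dimension of $G$ is thus an element of the Picard group $\Pic_E$.

For $E=K(n)$ this Picard group is uncountable, and Rognes asked whether any dimension other than an integer occurs \cite{Ro05, 1.4, 4.3.3}. The $\pi$-finite groups supply none, since ambidexterity trivializes their dualizing spectra \cite{HL13}. We know of no earlier non-integer example, and of no earlier restriction beyond invertibility. This paper gives both, and they match.

\subhead 1.2. Duality without associativity \endsubhead

We first show, for every $E$, that duality and invertibility hold for all stably dualizable H-spaces. See Theorem~2.2.1. For finite H-spaces, self-duality is due to Browder and Spanier \cite{BS62}. In this generality invertibility is the best possible conclusion: for $p$ odd, every element of $\Pic_{K(n)}$ is the dimension of an H-space (Theorem~6.2.1).

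\subhead 1.3. Chromatic dimensions \endsubhead

For groups there is a stronger conclusion. Let $p$ be odd and $n\ge2$. Barthel, Schlank, Stapleton and Weinstein \cite{BSSW24} computed the group of invertible Morava modules:
$$
\Pic^{alg}_n\cong\Z_p\oplus\Z_p\oplus\Z/(2p^n-2)\,.
$$
Here $S^1$ corresponds to $(1,0,1)$, and the $(p-1)$-st power of the determinant sphere to $(0,1,0)$. Our main result, Theorem~6.5.1, says that the dimensions of $K(n)$-locally stably dualizable groups have image exactly
$$
\{(a,b,c)\mid a\in\Z,\ a\equiv c\bmod 2\}\,.
$$
So uncountably many dimensions occur, but the first coordinate is always a rational integer. No connectivity or torsion-freeness is assumed of $G$. For $n=1$, every element of the Picard group is the dimension of a group.

When $2p-2>n^2$ we have $\Pic_{K(n)}=\Pic^{alg}_n$, and the answer is complete. For smaller odd primes it is an answer modulo the exotic elements, those with trivial Morava module. We do not decide which of these are realized by groups, and outside Chapter~2 we do not treat $p=2$.

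\subhead 1.4. Methods and their sources \endsubhead

Integrality comes from the $p$-th power operation on the formal neighborhood of the base point of $BG$. In Chapter~4 we prove that this operation is a finite map. The proof takes place at height one, and is an analogue of the theorems of Hodgkin \cite{Ho67} and Lin \cite{Li78} on the $K$-theory of Lie groups and finite H-spaces. It combines Browder's Bockstein method \cite{Br61} with the principle that a Frobenius lift splits the Cartier operator, cf.~\cite{MS87}. Chapter~5 converts finiteness into a statement about line bundles on Lubin--Tate space.

The examples in Chapter~6 use Heuts' Lie algebra model for $v_n$-periodic spaces \cite{He21}. Some of them begin with a Borel construction on an Eilenberg--Mac\,Lane space. This was proposed by Rognes and studied by Bergsaker, using $K(n)$-completion and assuming the convergence of an Eilenberg--Moore spectral sequence \cite{Ro05, 2.4.8, 2.4.9}. We use $p$-localization instead, in the spirit of \cite{Ben09}, and need no such assumption. We then twist by a Galois character, as in the construction of the determinant sphere in \cite{BBGS22}, which follows an idea of Hopkins.

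\head 2. Duality theory \endhead

\subhead 2.1. Stably dualizable H-spaces \endsubhead

In this chapter everything is implicitly $E$-local, for an arbitrary spectrum $E$. Commutative algebras are always $E_\infty$ algebras.

\definition{Definition 2.1.1}
An {\it H-space\/} is a based space $(X,e)$ with a homotopy unital product, such that the shear map $(x,y)\mapsto(x,xy)$ is an equivalence. The last condition is automatic if $X$ is connected or a group. We say that $X$ is {\it stably dualizable\/} if $S[X]$ is dualizable. Its {\it dualizing spectrum\/} is
$$
S^{adX}=S\wedge_{DX_+}S[X]\,,
$$
where $DX_+$ is augmented by the base point and acts on $S[X]$ by the cap product.
\enddefinition

Note that $S^{ad(X\times X')}\simeq S^{adX}\wedge S^{adX'}$.

\subhead 2.2. Poincar\'e duality \endsubhead

\proclaim{Theorem 2.2.1}
Let $X$ be a stably dualizable H-space. Then $S^{adX}$ is invertible, and there is an equivalence of $DX_+$-modules
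$$
DX_+\wedge S^{adX}\simeq S[X]\,.
$$
For a group, $S^{adX}$ is equivalent to the dualizing spectrum of \cite{Ro05}.
\endproclaim

\demo{Proof}
We adapt the translation argument familiar from group schemes. Put $A=DX_+$, $M=S[X]\simeq F(A,S)$ and $P=S^{adX}$. View $B=D(X\times X)_+\simeq A\wedge A$ as an $A$-algebra through the first projection.

The $B$-module $F_A(B,A)\simeq A\wedge M$ is preserved by every $A$-algebra automorphism of $B$. Its base changes along two $A$-algebra maps $B\to A$ are therefore equivalent whenever the maps differ by such an automorphism. The sections $x\mapsto(x,e)$ and $x\mapsto(x,x)$ differ by the shear map, and the corresponding base changes are $A\wedge P$ and $M$. Hence $A\wedge P\simeq M$.

Since $S$ is a retract of $A$, the spectrum $P$ is a retract of $M$ and is dualizable. The unit $A\to F_A(M,M)\simeq F(M,S)$ is an equivalence. It is also the smash product of $A$ with the unit $S\to F(P,P)\simeq DP\wedge P$. Passing to a retract, this last map is an equivalence, so $P$ is invertible.

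For a group, the equivalence of \cite{Ro05, 3.1.4} is the cap product with $S[G]^{hG}\to S[G]$. It is thus $A$-linear, and applying $S\wedge_A(-)$ gives $S[G]^{hG}\simeq P$.
\qed
\enddemo

\example{Example 2.2.2}
Let $E=K(n)$, and suppose that $S[X]\simeq S\vee P$ with $P$ invertible of odd degree. Then $S^{adX}\simeq P$. Indeed, the image of $K(n)_*(S^{adX})$ generates $K(n)_*(X)$ under cap products, which the base point class does not. So it is the odd part.
\endexample

\head 3. Morava modules \endhead

\subhead 3.1. Equivariant bundles \endsubhead

From now on $p$ is odd, $n\ge1$ and $q=p^n$. We write $E$ for the Morava $E$-theory of the Honda formal group over $\F_q$, with $\OO=\pi_0E=W(\F_q)[[u_1,\dots,u_{n-1}]]$ and stabilizer group $\G_n=\Bbb S_n\rtimes\operatorname{Gal}(\F_q/\F_p)$. Stably dualizable now means $K(n)$-locally so. Equivalently, the $K(n)$-homology has finite rank \cite{HSt99, 8.6}.

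We use cohomological Morava modules $E^*(P)$. Let $\omega=\widetilde E^0(S^2)$ and $\Cal D=E^0(S[\det]^{\wedge(p-1)})$. Thus $\Cal D$ is the twist of $\OO$ by a surjective character $\G_n\to1+p\Z_p$.

\proclaim{Theorem 3.1.1 \cite{HMS94}, \cite{BSSW24}}
The map $\Pic_{K(n)}\to\Pic^{alg}_n$ is onto. Its kernel is a $p$-group of finite exponent, and is trivial if $2p-2>n^2$. For $n\ge2$ the target is as described in Section~1.3. For $n=1$ it is generated by the class of $S^1$, the even classes of order dividing $p-1$, and the $\Cal D^\mu$ with $\mu\in\Z_p$.
\endproclaim

For $n\ge2$, each even class is uniquely $\omega^\lambda\otimes\Cal D^\mu$ with $\lambda\in\Z_p\times\Z/(q-1)$ and $\mu\in\Z_p$. We write $\lambda_p$ for the first component of $\lambda$, so that $a=2\lambda_p$.

Let $\OO_1=\OO[[x]]/([p](x)/x)$. This is a regular local ring, and $\OO_1[1/p]=\pi_0E^{tC_p}[1/p]$. Let $s\:\OO\to\OO_1$ be the inclusion, and let $t\:\OO\to\OO_1$ be induced by the total power operation. Both maps are $\G_n$-equivariant, and $t$ reduces to the $p$-th power map into $\OO_1/(x)=\OO/p$.

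Put $\Cal X=\operatorname{Spec}\OO[1/p]$ and $\Cal Y=\operatorname{Spec}\OO_1[1/p]$. A $\overline\Q_p$-point of $\Cal Y$ is a deformation together with a point of order $p$. The map $s\:\Cal Y\to\Cal X$ forgets the point, while $t$ divides by the subgroup that it generates \cite{AHS04}. Both maps are finite. For $t$ this follows from completeness, since isogenies preserve height and so only the closed point of $\operatorname{Spec}\OO_1$ maps to the closed point.

By a {\it bundle\/} on $\Cal X$ or $\Cal Y$ we mean a finitely generated module with a semilinear $\G_n$-action.

\proclaim{Lemma 3.1.2}
Every bundle is projective of constant rank. The maps $s,t\:\Cal Y\to\Cal X$ are \'etale.
\endproclaim

\demo{Proof}
Considering Fitting ideals and ramification loci, it suffices to show that a nonempty invariant closed subset is everything. By finiteness of $s$ we need only treat $\Cal X$.

The period map of \cite{GH94} is an equivariant \'etale map from the rigid generic fiber to $\Bbb P^{n-1}$. Over a large enough finite extension $F$ of $\Q_p$, the group $\Bbb S_n$ acts there as an open subgroup of a $\Q_p$-form of $GL_n(F)$. Suppose that $f\in\OO$ vanishes on the orbit of an $F$-point $z$, and use the period map as a chart at $z$. Then $g\mapsto f(gz)$ is analytic near $1\in GL_n(F)$ and vanishes on the $\Q_p$-form. So it vanishes identically, and $f=0$.
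\qed
\enddemo

\subhead 3.2. The Frobenius map \endsubhead

Let $\kappa$ be an algebraically closed field of characteristic $p$, let $W=W(\kappa)$, and let $K$ be the height one Lubin--Tate theory over $\kappa$. So $K$ is $p$-adic $K$-theory with coefficients extended to $W$.

For $B=E$ or $B=K$, a {\it finite Hopf $B$-algebra\/} is a cogroup object $A$ in commutative $B$-algebras that is finite as a $B$-module. It has a cosimplicial cobar construction $A^{\otimes\bullet}$. For $B=E$ we only consider $A=F(G_+,E)$, with $G$ a stably dualizable group. In either case $\pi_*A[1/p]$ is a finite projective commutative Hopf algebra, which we grade modulo~$2$.

In characteristic zero, the quotient of such a Hopf algebra by its odd elements is \'etale. Hence $A[1/p]$ has a direct factor $A^\circ$, the identity component, and $\pi_*A^\circ$ is the exterior algebra on its module $V\subset\pi_1A^\circ$ of odd primitives. Let $d$ be the rank of $V$.

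\proclaim{Lemma 3.2.1}
There is an isomorphism of bundles $E^0(\Sigma^dS^{adG})[1/p]\cong\Lambda^dV$.
\endproclaim

\demo{Proof}
By Theorem~2.2.1, $\pi_*A[1/p]$ is equivariantly isomorphic, as a module over itself, to its dual tensored with $E^*(S^{adG})$. The annihilator of the augmentation ideal is $\Lambda^dV$ in the algebra. In the dual it is spanned by the augmentation, which is invariant.
\qed
\enddemo

An invertible Morava module is determined by its rationalization, since $\OO[1/p]^\times=\OO^\times\times p^{\Z}$.

Let $\widehat R=\pi_0\Tot (A^\circ)^{\otimes\bullet}$. The cobar spectral sequence collapses, so $\widehat R$ is complete at its augmentation ideal $\frak m$, with associated graded $\operatorname{Sym}V$. The Tate-valued Frobenius \cite{NS18, IV.1} is a natural map of commutative algebras
$$
A^{\otimes\bullet}\to(A^{\otimes\bullet})^{tC_p}\simeq A^{\otimes\bullet}\otimes_BB^{tC_p}\,,
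$$
which on $\pi_0$ is induced by the total power operation. It respects augmentations, hence identity components. It therefore induces a continuous map of augmented algebras
$$
\Psi\:t^*\widehat R\to s^*\widehat R\,,
$$
where base changes are completed. For $B=K$ the ring $\OO_1$ is to be read as $W[\zeta_p]$. The construction is natural in $A$, and commutes with base change along a map $E\to K$ of commutative algebras.

\definition{Definition 3.2.2}
The map $\Psi$ is {\it finite\/} at a field-valued point if the fibers there of $s^*\widehat R/(\Psi(\frak m),\frak m^N)$ have dimension bounded independently of $N$.
\enddefinition

\head 4. Hopf algebras at height one \endhead

In this chapter we work with $K(1)$-local $K$-modules, and prove that $\Psi$ is always finite. We write $H(M)=\pi_*(M/p)$. This is a symmetric monoidal functor to $\Z/2$-graded $\kappa$-vector spaces.

\subhead 4.1. Power operations \endsubhead

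We use the following results of McClure \cite{BMMS86, IX.3}; see also \cite{Bo96}.
\roster
\item"(M1)" On $\pi_0$ of a commutative algebra there is a natural operation $\theta$, defined by a class in $\pi_0(K\wedge B\Sigma_{p+})$. It satisfies the sum and product formulas which make $\psi(b)=b^p+p\theta b$ a ring homomorphism. The free algebra on a class $b$ of degree zero has completed polynomial homotopy on the $\theta^ib$.
\item"(M2)" Through the based cotensor with $S^1$, the operation $\theta$ acts Frobenius-semilinearly on $\pi_1$. For $x,x'$ odd and $b$ even, $\theta(xb)=\theta(x)\psi(b)$ and $\theta(xx')=\theta(x)\theta(x')$.
\item"(M3)" For $M_r=\Sigma^{-1}K/p^r$, the mod~$p$ homotopy $\bigoplus_jH(D_jM_r)$ of the free algebra is a finitely generated algebra. Here $D_j$ is the extended power.
\endroster

A finitely generated $W$-module $U$ with a semilinear endomorphism $\theta$ splits into a part $U^u$ where $\theta$ is bijective and a part where it is topologically nilpotent. The functor $(-)^u$ is exact and preserves tensor products. Since $\kappa$ is algebraically closed, $\theta-1$ is onto, and $U^u$ is spanned by fixed vectors.

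\definition{Definition 4.1.1}
A nonunital commutative algebra $N$ is {\it small\/} if it is a finite $K$-module and $H(N)$ is nilpotent. We put $Q(N)=\pi_0N/(\pi_0N)^2$, on which $\theta$ acts semilinearly.
\enddefinition

\proclaim{Lemma 4.1.2}
Let $N$ and $N'$ be small.
\roster
\item $(\pi_1N)^u$ is torsion free.
\item $\pi_1(N\otimes N')^u=0$.
\item The product $(\pi_1N)^u\otimes(\pi_1N')^u\to Q(N\otimes N')^u$ is onto.
\endroster
\endproclaim

\demo{Proof}
By (M3) and nilpotence, any map $M_r\to N$ induces zero on $H(D_jM_r)$ for large $j$. A torsion class $x\in\pi_1N$ comes from some $M_r$, and then $\theta^kx$ comes from $D_{p^k}M_r$. So $\theta^kx$ is divisible by $p$ for large $k$, which proves~(1).

A finite $K$-module is a sum of copies of $K$, $\Sigma K$, $K/p^r$ and $M_r$. Hence $\pi_1(N\otimes N')$ is generated by torsion classes and by products of an odd class $x$ with an even class $b$. Now $\theta^k(xb)\equiv\theta^k(x)b^{p^k}\equiv0$ modulo $p$ for large $k$. This proves~(2).

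Likewise $\pi_0(N\otimes N')$ is generated by products of two odd classes, products of two even classes, and classes coming from $M_r\otimes N'$ or $N\otimes M_r$. The first paragraph shows that $\theta$ is nilpotent modulo $p$ on the last kind. For the second kind the same follows by iterating
$$
\theta(b\otimes b')\equiv b^p\otimes\theta b'+\theta b\otimes b^{\prime p}\pmod p
$$
in $Q(N\otimes N')$, since $\theta$ preserves the powers of $\pi_0N$ and $\pi_0N'$. This proves~(3).
\qed
\enddemo

\subhead 4.2. Strict units \endsubhead

Let $\G_m(N)$ be the space of augmented commutative algebra maps $K[\Z]\to K\oplus N$. It is an infinite loop space, and $\G_m$ preserves limits.

\proclaim{Lemma 4.2.1}
Let $N$ be small. Then $\pi_0\G_m(N)$ is the group of units $1+c$ with $c\in\pi_0N$ and $\theta(1+c)=0$. The map $1+c\mapsto c$ identifies this group with the fixed points of $\theta$ on $Q(N)$. If $N$ is a tensor product of three or more small algebras, then $\G_m(N)$ is contractible.
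\endproclaim

\demo{Proof}
By (M1), the monoid algebra $K[\Bbb N]$ is obtained from the free algebra on $b$ by attaching one cell along $\theta b$. So $\G_m(N)$ is the fiber of the self-map $c\mapsto\theta(1+c)$ of $\Omega^\infty N$. On $\pi_1$ this map is the surjection $\theta-1$, which gives the first claim.

Put $\frak n=\pi_0N$. For $c\in\frak n$ and $c'\in\frak n^j$ we have
$$
\theta(1+c+c')\equiv\theta(1+c)+(\theta-1)c'\pmod{\frak n^{j+1}}\,.
$$
For $j\ge2$ the product formula shows that $\theta$ is zero modulo $p$ on $\frak n^j/\frak n^{j+1}$, so $\theta-1$ is bijective there. The powers $\frak n^j$ tend to zero $p$-adically, and the second claim follows by successive approximation.

For a threefold product, $Q(N)^u=0$ by Lemma~4.1.2. The same holds for its based cotensors with spheres, so all homotopy groups of $\G_m(N)$ vanish.
\qed
\enddemo

\subhead 4.3. Even primitives \endsubhead

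In this section $A=K\oplus I$ is a finite Hopf $K$-algebra with $H(A)$ local, so that $I$ is small. By a {\it primitive functional\/} we mean a primitive element of the dual Hopf algebra. Such a $\xi$ defines a derivation $D_\xi=(1\otimes\xi)\Delta$ with $\epsilon D_\xi=\xi$. If $\xi$ is even then $\xi^p$ is again primitive.

\proclaim{Lemma 4.3.1}
A nonzero even primitive functional on $H(A)$ is nonzero on the image of $\pi_0I$.
\endproclaim

\demo{Proof}
The pages $(E_r,\beta_r)$ of the Bockstein spectral sequence are finite local commutative Hopf algebras. A nonzero functional that kills all integral classes becomes a nonzero boundary on some page of the dual spectral sequence. So it suffices to prove, for all $r$:
$$
\text{no nonzero even primitive functional on $E_r$ is a boundary.}\tag{$*_r$}
$$
This holds for large $r$, where $\beta_r=0$. We assume $(*_{r+1})$ and prove $(*_r)$.

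For even $a\in E_r$ we have Browder's formula $\beta_{r+1}[a^p]=[a^{p-1}\beta_ra]$. It holds in ordinary homology by \cite{Ma70, 6.8}. It holds here because the universal example $D_p(\Sigma^{-1}S/p^r)$ is $p$-locally $(-3)$-connected, so that its homotopy and homology agree in degrees $\le0$.

Let $\eta$ be an odd primitive functional on $E_{r+1}$. By $(*_{r+1})$ it is a cycle, so $D_\eta$ anticommutes with $\beta_{r+1}$. The coproduct of $[a^p]$ involves only even elements, so $D_\eta[a^p]=0$. Thus the odd element $\beta_{r+1}[a^p]$ is killed by every $D_\eta$.

An odd element with this property is zero. To see this, lift a basis of the odd indecomposables to elements $x_i$, which generate the ideal $J$ generated by all odd elements. Suitable $E_{r+1}$-linear combinations $\partial_i$ of the $D_\eta$ satisfy $\partial_ix_j=\delta_{ij}$. If $f=\sum_{|T|=j}f_Tx_T$ with $j\ge1$ is killed by all $\partial_i$, then applying $\partial_T$ shows that $f_T\in J$. So $f\in J^{j+1}$, and inductively $f=0$.

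Writing $\beta=\beta_r$, we have shown that $a^{p-1}\beta a$ is a boundary for every even $a\in E_r$. Suppose now that $\xi\ne0$ violates $(*_r)$. The powers $\xi^{p^i}$ are primitive boundaries too. Replacing $\xi$ by a linear combination of them, we may assume that $\xi^p=0$ or $\xi^p=\xi$. The derivation $D=D_\xi$ commutes with $\beta$, and all positive powers of $\xi$ vanish on cycles.

Suppose that $\xi^p=0$. Choose an even $a$ with $\epsilon a=0$ and $\xi(a)=1$, and write $a^{p-1}\beta a=\beta f$. Since $D(a^{p-1}\beta a)=\beta(a^{p-1}Da)$, the element $Df-a^{p-1}Da$ is a cycle. But $\xi^{p-1}$ takes the value $\xi^p(f)-(p-1)!\ne0$ on it.

Suppose that $\xi^p=\xi$. Then $D$ is semisimple, and there is an even unit $L$ with $DL=iL$ and $i\ne0$. Let $\frak j$ be the even part of the augmentation ideal of $\ker D$. For any even unit eigenvector $w$ of $D$, the element
$$
w^{-1}\beta w=w^{-p}\cdot w^{p-1}\beta w
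$$
is a boundary killed by $D$, so it lies in $\beta(\frak j)$. In particular we get a homomorphism $1+\frak j\to\beta(\frak j)$ of connected algebraic groups. Its kernel is $1+\ker(\beta|\frak j)$, so it is onto by a dimension count. Choose $w\in1+\frak j$ with $w^{-1}\beta w=L^{-1}\beta L$. Then $L/w$ is a cycle, but $\xi(L/w)=i\epsilon(L)\ne0$.

Both cases are contradictory, which proves $(*_r)$.
\qed
\enddemo

\proclaim{Lemma 4.3.2}
For an even primitive functional $\xi$ and $a\in\pi_0I$, we have $\xi^p(\theta a)=\xi(a)^p$.
\endproclaim

\demo{Proof}
Write the $p$-fold coproduct of $a$ as $\sum c_T$, where $T$ ranges over the nonempty subsets of $\{1,\dots,p\}$ and $c_T\in\pi_0(I^{\otimes T})$. For a singleton, $c_T=a$. We must evaluate $\xi^{\otimes p}$ on
$$
\theta\Bigl(\sum c_T\Bigr)=\sum\theta c_T-\frac1p\Bigl(\bigl(\sum c_T\bigr)^p-\sum c_T^p\Bigr)\,.
$$
Since $\xi$ kills $1$ and decomposables, only the product of the $p$ singletons contributes to the polynomial term. It gives $-(p-1)!\,\xi(a)^p=\xi(a)^p$. Also $\xi^{\otimes p}(\theta c_T)=0$ when $T$ is proper. It remains to show that $\xi^{\otimes p}(\theta c)=0$ for $c\in\pi_0(I^{\otimes p})$.

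For a finite module $M$, filter the group $[D_pM,K/p]$ by the homotopy fixed point spectral sequence, which starts with $H^s(\Sigma_p;H(M^\vee)^{\otimes p})$. Choose a homogeneous basis of $H(M^\vee)$. For $s>0$ only the diagonal tensors contribute, and they carry the trivial or the sign representation according to their parity. In even total degree, the only possible positive filtrations are therefore $s=p-2$ and $s\ge2p-2$.

Let $\nu$ be the composite of the multiplication $D_pI\to I$ with $\xi\:I\to K/p$. It restricts to zero on $I^{\otimes p}$, so it has filtration at least $p-2$. Its external square has filtration at least $2p-4>p-2$, hence at least $2p-2$. Its $p$-th external power thus has filtration greater than $2p-2$.

But $(K/p)^0(B\Sigma_p)$ has rank two, with generators in filtrations $0$ and $2p-2$. So this external power pulls back to zero along $D_p(c)$. By (M1), $\xi^{\otimes p}(\theta c)=0$.
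\qed
\enddemo

\proclaim{Proposition 4.3.3}
Suppose that $H(A)$ has a nonzero even primitive functional. Then there is a map of Hopf algebras $K[\Z]\to A$ such that some even primitive functional is nonzero on the image $L$ of the generator.
\endproclaim

\demo{Proof}
By the last two lemmas there are $\xi$ and $a\in\pi_0I$ with $\xi^{p^k}(\theta^ka)\ne0$ for all $k$. Primitive functionals factor through $Q(I)/p$, so some even primitive $\xi'$ is nonzero on $Q(I)^u$. By Lemma~4.2.1 there is an $L_0\in\pi_0\G_m(I)$ with $\xi'(L_0)\ne0$.

Write $\Delta L_0=(L_0\otimes L_0)b$, with $b\in\pi_0\G_m(I\otimes I)$, and put $U=(\pi_1I)^u$. By Lemmas~4.1.2 and~4.2.1, $b$ is determined by its class in $Q(I\otimes I)$, which comes from $U\otimes U$. Lemma~4.1.2 also shows that $U$ is torsion free and consists of primitive elements. So $U$ injects into $V$, and the composite
$$
U\otimes U\to Q(I\otimes I)\to V\otimes V
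$$
is injective. Since $\pi_*A^\circ$ is cocommutative, $b$ is invariant under the twist.

The antipode $\chi$ is $-1$ on $U$, so $\chi\otimes\chi$ also fixes $b$. Hence $\Delta(\chi L_0)=(\chi L_0\otimes\chi L_0)b$. The unit $L=L_0/\chi L_0$ therefore satisfies $\Delta L=L\otimes L$, and $\xi'(L)=2\xi'(L_0)\ne0$.

The space of Hopf algebra maps $K[\Z]\to A$ is the totalization of $B\G_m$ applied to the augmentation ideals of $A^{\otimes\bullet}$. The normalized terms $B\G_m(I^{\otimes j})$ are contractible for $j\ge3$, by Lemma~4.2.1. So this space is the fiber of the reduced coproduct $\G_m(I)\to\G_m(I\otimes I)$, and $L$ lifts to it.
\qed
\enddemo

\subhead 4.4. Finiteness \endsubhead

\proclaim{Theorem 4.4.1}
For every finite Hopf $K$-algebra $A$, the map $\Psi$ is finite.
\endproclaim

\demo{Proof}
Idempotents of $H(A)$ are killed by all Bocksteins, so they lift to idempotents of $\pi_0A$. Passing to the factor that carries the augmentation does not change $A^\circ$. We may thus assume that $H(A)$ is local. We use induction on the dimension of the quotient of $H(A)$ by its odd elements.

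Suppose first that there is no nonzero even primitive functional. Then $H(A)$ is exterior on odd primitives, and all Bocksteins vanish. The cobar spectral sequence gives
$$
\pi_0\Tot A^{\otimes\bullet}=W[[y_1,\dots,y_d]]\,,
$$
with no odd homotopy, and the $y_i$ map to coordinates on $\widehat R$. By naturality, $\Psi(y_i)$ is the image of the total power of $y_i$ in $W[\zeta_p][[y_1,\dots,y_d]]$. This is congruent to $y_i^p$ modulo $\zeta_p-1$. The quotient by these $d$ series is therefore finite over $W[\zeta_p]$, and $\Psi$ is finite.

Otherwise take $L$ from Proposition~4.3.3, and form the Hopf algebra $A'=A\otimes_{K[\Z]}K$. As an $A$-module it is the cofiber of $L-1$. The algebra $H(A)$ is free over the sub-Hopf algebra $\kappa[L]/(L-1)^{p^k}$ generated by $L$, so the annihilator of $L-1$ is generated by one even element. Hence $H(A')$ is generated over $H(A)/(L-1)$ by one odd element. Since $L-1$ is not in the ideal generated by the odd elements, the inductive hypothesis applies to $A'$.

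The only group-like element of the exterior algebra $\pi_*A^\circ$ is $1$. It follows that $V$ injects into the corresponding module for $A'$, with cokernel of rank one. So $\widehat R'=\widehat R[[z]]$, compatibly with $\Psi$. By induction, the ideal generated by $\Psi(\frak m)$ and $\Psi(z)$ has zero-dimensional quotient. Hence $(s^*\widehat R/\Psi(\frak m))[[z]]$ has Krull dimension at most one, and $\Psi$ is finite for $A$.
\qed
\enddemo

\head 5. Integrality \endhead

In this chapter $n\ge2$, $G$ is a stably dualizable group and $A=F(G_+,E)$.

\subhead 5.1. Periodic points \endsubhead

\proclaim{Proposition 5.1.1}
The map $\Psi$ is finite at every point of $\Cal Y$.
\endproclaim

\demo{Proof}
Every nonzero $K(1)$-local commutative algebra maps to $K$, for some $\kappa$, by the chromatic Nullstellensatz \cite{BSY22}. Apply this to $L_{K(1)}E$. Theorem~4.4.1 for $A\otimes_EK$ then gives finiteness at one field-valued point of $\Cal Y$. The modules in Definition~3.2.2 are bundles, so they have constant rank.
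\qed
\enddemo

Fix $\gamma\in1+pW(\F_q)\subset\Bbb S_n$ with $\log\gamma\notin\Q_p$.

\definition{Definition 5.1.2}
A $\overline\Q_p$-point $z$ of $\Cal X$ or $\Cal Y$ is {\it periodic\/} if $\gamma^mz=z$ for some $m\ge1$. A bundle is {\it null\/} if, for all such $z$ and $m$, the eigenvalues of $\gamma^m$ on its fiber at $z$ are roots of unity.
\enddefinition

Null bundles are closed under subquotients, extensions, duals and tensor products. They are also closed under pullback and pushforward along the finite \'etale maps $s$ and $t$.

\proclaim{Lemma 5.1.3}
The linear part $t^*V\to s^*V$ of $\Psi$ has null kernel.
\endproclaim

\demo{Proof}
Let $y_1$ be a periodic point of $\Cal Y$. Extend its subgroup of order $p$ to a full flag in the $p$-torsion of the formal group. The quotient by all of the $p$-torsion is the original deformation. We thus obtain points $y_1,\dots,y_n$ with $s(y_i)=z_i$ and $t(y_i)=z_{i+1}$, where $z_{n+1}=z_1$. They are periodic because $s$ and $t$ have finite fibers. Let $g$ be a power of $\gamma$ that fixes them all.

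We have finite $g$-equivariant maps $\Psi_i\:\widehat R_{z_{i+1}}\to\widehat R_{z_i}$ of power series rings. They also commute with the semisimple part of $g$, and we choose coordinates that are eigenvectors for it. Given a homomorphism $v\:\overline\Q_p^\times\to\Q$, give an eigenvector with eigenvalue $\alpha$ the weight $v(\alpha)$.

Let $R_i^+$ be the quotient of $\widehat R_{z_i}$ by the coordinates of weight $\le0$. Its maximal ideal has only positive weights, so $\Psi_i$ induces a finite map $R_{i+1}^+\to R_i^+$. Going around the cycle, all the $R_i^+$ have the same dimension. The coordinates of $R_{i+1}^+$ therefore map to a weighted homogeneous regular sequence in $R_i^+$.

By the Hilbert series, the quotient by this sequence has length $w_{i+1}/w_i$, where $w_i$ is the product of the weights of the coordinates of $R_i^+$. These $n$ positive integers have product $1$, so each is $1$. Hence the linear part of $\Psi_1$ is bijective in positive weights.

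For any $\alpha$ that is not a root of unity, we can choose $v$ with $v(\alpha)>0$. So no such $\alpha$ is an eigenvalue on the kernel.
\qed
\enddemo

\proclaim{Proposition 5.1.4}
Let $V_0$ be the largest null subbundle of $V$, and put $V'=V/V_0$. Then $t^*V'\cong s^*V'$.
\endproclaim

\demo{Proof}
The bundle $V'$ has no nonzero null subbundle. Neither does $f^*V'$, for $f=s$ or $t$. Indeed, such a subbundle $N$ would give an inclusion $f_*N\subset V'\otimes f_*\OO_{\Cal Y}$, and so a nonzero map to $V'$ from the null bundle $f_*N\otimes(f_*\OO_{\Cal Y})^\vee$.

The linear part of $\Psi$ therefore induces a map $t^*V'\to s^*V'$. Its kernel is null by Lemma~5.1.3, hence zero. Its cokernel is then a bundle of rank zero.
\qed
\enddemo

\subhead 5.2. Line bundles \endsubhead

\proclaim{Lemma 5.2.1}
Let $\Cal L=\omega^\lambda\otimes\Cal D^\mu$.
\roster
\item If $\Cal L[1/p]$ is null, then $\lambda_p=0$.
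\item If $t^*\Cal L[1/p]\cong s^*\Cal L[1/p]$ as bundles, then $\lambda_p\in\Z$.
\endroster
\endproclaim

\demo{Proof}
The canonical lift, with its action by $W(\F_q)$, is fixed by $\gamma$. At this point $\gamma$ acts on $\omega$ by a conjugate of $\gamma^{\pm1}$, and on $\Cal D$ by an element of $1+p\Z_p$. Taking logarithms, nullity gives $\lambda_p\log\gamma\in\Q_p$. This proves~(1).

For (2), let $m\in\Z$ be the order of the isomorphism along the prime $(x)$ of $\OO_1$. Modulo $x$, the map $s$ is the identity and $t$ is Frobenius. Moreover $(x)/(x^2)\cong\omega/p$, and $\Cal D/p$ is trivial. So the leading term of the isomorphism is a nonzero invariant rational section of $\omega^{m-(p-1)\lambda}$ over $\OO/p$.

Modulo $(p,u_1,\dots,u_{i-1})$, the class $v_i$ is an invariant section of $\omega^{p^i-1}$ with divisor $u_i=0$. Divide our section by a power of $v_1$, restrict to $u_1=0$, divide by a power of $v_2$, and so on. We end with an invariant generator of $\omega^\nu$ over $\F_q[[u_{n-1}]]$, where
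$$
\nu=m-(p-1)\lambda-\sum_{i=1}^{n-1}b_i(p^i-1)\,,\qquad b_i\in\Z\,.
$$
The central $(p-1)$-st roots of unity act trivially on the base and faithfully on $\omega$. Hence $p-1$ divides $m$, and it suffices to prove that $\nu_p=0$.

The exponents for which there is an invariant generator form a closed subgroup of $\Z_p\times\Z/(q-1)$. If $\nu_p\ne0$, this subgroup contains a positive integer $N$, say with invariant generator $f$. Then $f^{p^{n-1}-1}/v_{n-1}^N$ is an invariant element of $\F_q((u_{n-1}))$ of nonzero valuation. That field is therefore finite over its $\Bbb S_n$-invariants, so an open subgroup of $\Bbb S_n$ acts trivially on it.

This subgroup lifts to automorphisms of the deformation over $\F_q[[u_{n-1}]]$. The generic fiber of the associated $p$-divisible group has \'etale part of height one. Its Tate module gives a ring homomorphism to $\Z_p$ from an order in a noncommutative division algebra, which is impossible.
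\qed
\enddemo

\proclaim{Theorem 5.2.2}
The class $(a,b,c)$ of $S^{adG}$ satisfies $a\in\Z$ and $a\equiv c\bmod2$.
\endproclaim

\demo{Proof}
By Lemma~3.2.1, the rationalized Morava module of $\Sigma^dS^{adG}$ is even and equal to $\det V_0\otimes\det V'$. Each factor is the rationalization of an even invertible Morava module: take the lattice induced by $\pi_1A$, and the double dual of its top exterior power. By Proposition~5.1.4 and Lemma~5.2.1, both factors have $\lambda_p\in\Z$. So $a+d$ is an even integer, and $c+d$ is even.
\qed
\enddemo

\head 6. Realization \endhead

\subhead 6.1. Spaces from Lie algebras \endsubhead

Heuts \cite{He21} identifies Lie algebras in $T(n)$-local spectra with a full subcategory of highly connected based spaces. Write $X(\frak g)$ for the space of $\frak g$. We use the following properties.
\roster
\item"(H1)" The functor $X$ preserves finite products, and $L_{T(n)}\Sigma^\infty X(\frak g)\simeq\CE(\frak g)$, the derived indecomposables.
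\item"(H2)" The Bousfield--Kuhn functor $\Phi$ takes based spaces to Lie algebras, and preserves finite limits.
\item"(H3)" For a highly connected cover $Z'$ of a $p$-local space $Z$, there are natural maps $Z'\to L_n^fZ'\leftarrow X(\Phi Z)$ of highly connected spaces. If $Z$ has no $v_i$-periodic homotopy for $0\le i<n$, both are $v_i$-periodic equivalences for all $i\le n$.
\endroster
A $K(n)$-local Lie algebra is in particular a $T(n)$-local one. Both $K(n)$-localization and extension of scalars commute with $\CE$ and with loops. From now on spectra and smash products are $K(n)$-local.

\subhead 6.2. Graded examples \endsubhead

Consider $K(n)$-local spectra graded by positive weights. This category is pro-nilpotent, and its norm maps for finite groups are equivalences. So $\CE$ is an equivalence from its Lie algebras to its noncounital cocommutative coalgebras \cite{FG12}, \cite{Kn18}.

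Let $R$ be a graded commutative algebra which is $S$ in weight zero and dualizable in each positive weight. Dualize, pass to the Lie algebra, forget the grading and apply $X$. We obtain a connected space $X_R$ with
$$
S[X_R]\simeq\bigvee_{i\ge0}DR_i\,.
$$
This contravariant functor takes smash products of algebras to products of spaces.

\proclaim{Theorem 6.2.1}
Every element of $\Pic_{K(n)}$ is the dualizing spectrum of a connected stably dualizable H-space.
\endproclaim

\demo{Proof}
After multiplying by $S^1$, it suffices to treat an odd $P$. Let $R=S\vee P^{-1}$ be the trivial algebra, with $P^{-1}$ in weight one. Since $p$ and $P$ are odd, $D_2(P^{-1})=0$. So $R$ agrees with the free algebra on $P^{-1}$ in weights $\le2$.

Now $R\wedge R$ vanishes in higher weights. The diagonal $P^{-1}\to P^{-1}\vee P^{-1}$ therefore extends to a homotopy counital algebra map $R\to R\wedge R$. Thus $X_R$ is an H-space, and Example~2.2.2 applies.
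\qed
\enddemo

\proclaim{Proposition 6.2.2}
Let $T\in\Pic_{K(n)}$ be even, of finite order $m$ prime to $p$. There is a connected stably dualizable group with $S^{adG}\simeq\Sigma^{-1}T$.
\endproclaim

\demo{Proof}
Let $pic$ be the Picard spectrum, and let $F$ be the fiber of $pic\to pic[1/m]$. The groups $\pi_ipic$ are $p$-local for $i\ge2$. So $F$ is $1$-truncated, with $\pi_1F\subset(\pi_0S)^\times$.

Lift $T^{-1}$ to $\pi_0F$. Its product with $\eta$ is the twist on its smash square. This involution is $\pm1$ because $S$ is indecomposable, and it is $+1$ because $T$ is even. Hence the class extends to a map $H\Z\to pic$.

This makes $R=\bigvee_{i\ge0}T^{-i}$ a graded commutative algebra. The algebra $R'=S\wedge_RS\simeq S\vee\Sigma T^{-1}$ is a cogroup object. So $X_{R'}$ is a group object in spaces, and is equivalent to a topological group. Now apply Example~2.2.2.
\qed
\enddemo

\subhead 6.3. Higher Sullivan spheres \endsubhead

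Let $Z=K(\Z/p^\infty,n)$, with its action by $\Z_p^\times$. Let $\Pi$ be a nontrivial group of $(p-1)$-st roots of unity, of order $r$. Let $Y_0$ be the cofiber of the base point section $B\Pi\to Z_{h\Pi}$. It is simply connected, and we write $Y$ for its $p$-localization.

Put $k=E/(p,u_1,\dots,u_{n-1})$. We need two facts from \cite{RW80}, in the form given in \cite{HL13, \S\S2--3}. First, $E^*(Z)=E^*[[x]]$, and $a\in\Z_p^\times$ takes $x$ to $ax$ modulo $x^2$. We choose $x$ to be an eigenvector for $\Pi$.

Second, $k_*(\Omega Z)$ is even, and $\Lambda=k_0(\Omega Z)$ is the colimit of the coordinate rings $\F_q[z_j]/(z_j^{q^j})$ of the $p^j$-torsion in a one-dimensional formal group of height $n$. The maps are induced by multiplication by $p$, and $\Z_p^\times$ acts by scalar multiplication in the formal group. We may choose the $z_j$ so that $a\in\Pi$ takes $z_j$ to $az_j$.

\proclaim{Theorem 6.3.1}
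The group $\Omega Y$ has the $K(n)$-homology of an odd sphere. An element $a\in\Z_p^\times$ acts on $\widetilde E^*(\Omega Y)$ by $a^r$.
\endproclaim

\demo{Proof}
We may replace $Y$ by $Y_0$. The maps in the colimit defining $\Lambda$ are zero on $\Tor_1$ and bijective on $\Tor_2$. So $\Ext_\Lambda(\F_q,\F_q)=\F_q[\bar x]$, with $\bar x$ of degree two. The bar spectral sequence for $k^*(Z)$ collapses, and we may take $\bar x$ to detect $x$.

Regard $x$ as an endomorphism of $k$ in $k$-modules with $\Omega Z$-action, and let $U$ be its fiber. The augmentation lifts to a map $k\wedge\Omega Z_+\to U$, with cofiber $C$, say. The homotopy of $C$ is odd. It is the extension of the augmentation ideal $\bar\Lambda$ by $\F_q$ classified by
$$
\bar x\in\Ext^2_\Lambda(\F_q,\F_q)\cong\Ext^1_\Lambda(\bar\Lambda,\F_q)\,.
$$
The connecting maps for this extension are cap products with $\bar x$, which are bijective. Hence $\Tor^\Lambda_*(\F_q,\pi_*C)=0$.

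The based map $Z\to Y$ is $\Pi$-invariant, so each $z_j$ acts as zero on $k_*(\Omega Y)$. By the bar spectral sequence, $\Omega Y_+\wedge_{\Omega Z}C\simeq*$. Writing $F$ for the fiber of $Z\to Y$, we obtain a fiber sequence
$$
k\wedge\Omega Y_+\longrightarrow k\wedge F_+ @>{\cap x}>> k\wedge F_+\,.
$$

Pull back the path fibration over the pushout defining $Y$. This writes a point as the pushout of $F_{h\Pi}\leftarrow B\Pi\times\Omega Y\to\Omega Y$, so $F_{h\Pi}$ has the $k$-homology of a point.

Decompose $k_*(F)=\bigoplus_{i\in\Z/r}N_i$ under $\Pi$, indexed so that $\cap x$ lowers $i$ by one. We have just seen that $N_0=k_*$. The image of $k_*(\Omega Y)$ is invariant and nonzero, so the kernel of $\cap x$ is $N_0$. Each $N_i$ therefore injects into $N_0$, and $k_*(F)$ is even of finite rank. The cokernel of $\cap x$ then has rank one as well, which proves the first claim.

The bar spectral sequence now identifies $\widetilde E^{-1}(\Omega Y)$ with the indecomposables of $E^0(Y)=\OO[[x^r]]$. This gives the second claim.
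\qed
\enddemo

The relation of $K(\Z_p,n+1)$ to the determinant sphere is due to Westerland \cite{We17}. We shall not need to identify the Morava module of $\Omega Y$.

\proclaim{Lemma 6.3.2}
If $r(n+1)\ge n+4$, then $Y$ is $(n+2)$-connected and has no $v_i$-periodic homotopy for $0\le i<n$.
\endproclaim

\demo{Proof}
The algebra $H^*(Z;\F_p)$ is generated by classes of degree at least $n+1$, on which $\Pi$ acts by the tautological character. Its reduced invariants vanish below degree $r(n+1)$. The reduced integral homology of $Y$ is $p$-torsion, so $Y$ is rationally trivial and $(r(n+1)-2)$-connected.

Let $1\le i<n$. Then $Z$ is $T(i)$-acyclic \cite{CSY22}, and so is $Y$. By the James splitting, $\Omega\Sigma^jY$ is $T(i)$-acyclic for $j\ge1$. Attaching cones on these suspensions therefore does not change the category of local systems of $T(i)$-local spectra. In the language of \cite{BHS26}, the nullification $Y\to P_{\Sigma Y}Y$ is a parametric $T(i)$-equivalence. Such a map between simply connected $p$-torsion spaces is a $v_i$-periodic equivalence \cite{BHS26, Thm.~1.2}.

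Finally, $P_YY\simeq*$ implies that $P_{\Sigma Y}Y$ is a product of Eilenberg--Mac\,Lane spaces \cite{DS95}. Such a space has no $v_i$-periodic homotopy.
\qed
\enddemo

\subhead 6.4. Galois twists \endsubhead

\proclaim{Proposition 6.4.1}
There is a stably dualizable group $G_0$ such that, for each $\mu\in\Z_p^\times$, the Morava module $E^*(S^{adG_0})\otimes\Cal D^\mu$ is realized by a connected stably dualizable group.
\endproclaim

\demo{Proof}
For $(n,p)\ne(1,3)$, let $Y$ be as in Section~6.3 with $r=p-1$, and put $d=1$ and $e=p-1$.

For $(n,p)=(1,3)$, start with the classifying space of the $3$-compact group with Weyl group $G_{12}$. Its $3$-adic cohomology is polynomial on generators of degrees $12$ and $16$, and $1+3\Z_3$ acts on it up to homotopy by unstable Adams operations \cite{AGMV08}. Let $Y$ be the fiber of its rationalization map, and put $d=2$ and $e=6+8$.

In both cases put $G_0=\Omega Y$, and let $\psi$ be the self-map of $Y$ given by $1+p$. Then $E^*(G_0)$ is exterior on $d$ odd generators. The map $\psi$ acts on their product by $(1+p)^e$, and $e$ is prime to $p$.

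The space $G_0$ is $(n+1)$-connected and has no $v_i$-periodic homotopy for $i<n$. An $(n+1)$-connected map that is a $v_i$-periodic equivalence for all $i\le n$ is a $T(n)$-equivalence \cite{BHS26, Thm.~1.14}. With $\frak g=L_{K(n)}\Phi Y$, properties (H1)--(H3) therefore give $\Sigma^\infty G_0\simeq\CE(\Omega\frak g)$, compatibly with $\psi$.

We claim that $\psi-1$ is locally nilpotent on $k_*(\frak g)$. For a finite type $n$ complex $M$ with a $v_n$ self-map, $\pi_*F(M,\Phi Y)$ is a colimit of the finite $p$-groups $[\Sigma^jM,Y]$. The group $1+p\Z_p$ acts on each of these through a finite quotient, necessarily a $p$-group. So the telescope of $\psi-1$ on $F(M,\Phi Y)$ is contractible, and the claim follows from the K\"unneth theorem.

Let $\chi\:\G_n\to\Z_p$ be a surjection with the same kernel as the character defining $\Cal D$. Let $B=E^{h\ker\chi}$ \cite{DH04}, with the automorphism $\tau$ corresponding to $1\in\Z_p$. Form the Lie algebra
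$$
\frak g'=(B\wedge\frak g)^{h\Z}\,,
$$
where the generator acts by $\tau\wedge\psi$.

The group $k_*(B\wedge\frak g)$ consists of the locally constant functions $\Z_p\to k_*(\frak g)$, with $\tau$ acting by translation. By the claim, the action of $\psi$ extends to a discrete action of $\Z_p$. A shear then identifies $\tau\wedge\psi$ with translation alone. Hence $\tau\wedge\psi-1$ is onto, and evaluation at $0$ identifies its kernel with $k_*(\frak g)$. It follows that the map $B\to E$ induces an equivalence of Lie algebras
$$
E\wedge\frak g' @>\simeq>> E\wedge\frak g\,.
$$
For $g\in\G_n$ with $\chi(g)\in\Z$, this carries $g\wedge1$ to $g\wedge\psi^{\chi(g)}$. Such $g$ are dense.

Let $G$ be a topological group equivalent to the group object $X(\Omega\frak g')$. Applying $\CE\circ\Omega$, we find that $E^*(G)$ is $E^*(G_0)$ with its action twisted by $\psi^{\pm\chi}$. In particular $G$ is stably dualizable.

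Since $G$ is connected, $k^*(G)$ is a local Hopf algebra of rank $2^d$. As $p$ is odd, it is exterior on $d$ odd generators. As $d\le2$, the algebra $E^*(G)$ is then exterior on its odd part. By Lemma~3.2.1, $E^*(S^{adG})$ is the twist of $E^*(S^{adG_0})$ by $(1+p)^{\pm e\chi}$. Varying $\chi$ gives all the stated twists.
\qed
\enddemo

\subhead 6.5. The set of dimensions \endsubhead

\proclaim{Theorem 6.5.1}
Let $p$ be odd.
\roster
\item Every element of $\Pic_{K(1)}$ is the dualizing spectrum of a $K(1)$-locally stably dualizable group.
\item For $n\ge2$, a class $(a,b,c)\in\Pic^{alg}_n$ is the Morava module of the dualizing spectrum of a $K(n)$-locally stably dualizable group if and only if $a\in\Z$ and $a\equiv c\bmod2$.
\endroster
In both cases the groups can be taken to be connected. If $2p-2>n^2$, part~(2) determines the set of dualizing spectra in $\Pic_{K(n)}$ itself.
\endproclaim

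\demo{Proof}
Let $\Gamma\subset\Pic^{alg}_n$ be generated by the class of $S^1$, the even torsion classes, and the $\Cal D^\mu$ with $\mu\in\Z_p$. By Theorem~3.1.1, this is the whole group for $n=1$, and it is the subgroup described in~(2) for $n\ge2$. Every dimension lies in $\Gamma$, by Theorem~5.2.2 when $n\ge2$.

Conversely, the classes realized by connected groups form a monoid under products. The circle realizes $S^1$. By Theorem~3.1.1, each even torsion class lifts to an element of $\Pic_{K(n)}$ of order prime to $p$. Proposition~6.2.2 then shows that the monoid contains all integer suspensions of even torsion classes.

Since the class of $G_0$ lies in $\Gamma$, Proposition~6.4.1 now gives a $\mu_0\in\Z_p$ such that the monoid contains $\Cal D^{\mu_0+\mu}$ for every unit $\mu$. Every $p$-adic integer is a sum of two units. So the monoid contains all $p$-adic powers of $\Cal D$, and it equals $\Gamma$. The statements about $\Pic_{K(n)}$ follow from Theorem~3.1.1.
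\qed
\enddemo

\Refs
\widestnumber\key{BMMS86}

\ref\key AGMV08 \by K. Andersen, J. Grodal, J. M{\o}ller and A. Viruel \paper The classification of $p$-compact groups for $p$ odd \jour Ann. of Math. \vol 167 \yr 2008 \endref

\ref\key AHS04 \by M. Ando, M. Hopkins and N. Strickland \paper The sigma orientation is an $H_\infty$ map \jour Amer. J. Math. \vol 126 \yr 2004 \endref

\ref\key BHS26 \by S. Barkan, G. Heuts and Y. Shi \paper On periodic homotopy and homology equivalences of spaces \paperinfo arXiv:2604.10867 \endref

\ref\key BBGS22 \by T. Barthel, A. Beaudry, P. Goerss and V. Stojanoska \paper Constructing the determinant sphere using a Tate twist \paperinfo arXiv:1810.06651 \endref

\ref\key BSSW24 \by T. Barthel, T. Schlank, N. Stapleton and J. Weinstein \paper On Hopkins' Picard group \paperinfo arXiv:2407.20958 \endref

\ref\key Ba04 \by T. Bauer \paper $p$-compact groups as framed manifolds \jour Topology \vol 43 \yr 2004 \endref

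\ref\key Ben09 \by D. Benson \paper An algebraic model for chains on $\Omega BG^\wedge_p$ \jour Trans. Amer. Math. Soc. \vol 361 \yr 2009 \endref

\ref\key Bo96 \by A. K. Bousfield \paper On $\lambda$-rings and the $K$-theory of infinite loop spaces \jour $K$-Theory \vol 10 \yr 1996 \endref

\ref\key Br61 \by W. Browder \paper Torsion in H-spaces \jour Ann. of Math. \vol 74 \yr 1961 \endref

\ref\key BS62 \by W. Browder and E. Spanier \paper H-spaces and duality \jour Pacific J. Math. \vol 12 \yr 1962 \endref

\ref\key BMMS86 \by R. Bruner, J. P. May, J. McClure and M. Steinberger \book $H_\infty$ ring spectra and their applications \bookinfo Lecture Notes in Math. 1176 \yr 1986 \endref

\ref\key BSY22 \by R. Burklund, T. Schlank and A. Yuan \paper The chromatic Nullstellensatz \paperinfo arXiv:2207.09929 \endref

\ref\key CSY22 \by S. Carmeli, T. Schlank and L. Yanovski \paper Ambidexterity in chromatic homotopy theory \jour Invent. Math. \vol 228 \yr 2022 \endref

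\ref\key DH04 \by E. Devinatz and M. Hopkins \paper Homotopy fixed point spectra for closed subgroups of the Morava stabilizer groups \jour Topology \vol 43 \yr 2004 \endref

\ref\key DS95 \by E. Dror Farjoun and J. H. Smith \paper Homotopy localization nearly preserves fibrations \jour Topology \vol 34 \yr 1995 \endref

\ref\key FG12 \by J. Francis and D. Gaitsgory \paper Chiral Koszul duality \jour Selecta Math. \vol 18 \yr 2012 \endref

\ref\key GH94 \by B. Gross and M. Hopkins \paper Equivariant vector bundles on the Lubin--Tate moduli space \jour Contemp. Math. \vol 158 \yr 1994 \endref

\ref\key He21 \by G. Heuts \paper Lie algebras and $v_n$-periodic spaces \jour Ann. of Math. \vol 193 \yr 2021 \endref

\ref\key Ho67 \by L. Hodgkin \paper On the $K$-theory of Lie groups \jour Topology \vol 6 \yr 1967 \endref

\ref\key HL13 \by M. Hopkins and J. Lurie \paper Ambidexterity in $K(n)$-local stable homotopy theory \paperinfo preprint \yr 2013 \endref

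\ref\key HMS94 \by M. Hopkins, M. Mahowald and H. Sadofsky \paper Constructions of elements in Picard groups \jour Contemp. Math. \vol 158 \yr 1994 \endref

\ref\key HSt99 \by M. Hovey and N. Strickland \paper Morava $K$-theories and localisation \jour Mem. Amer. Math. Soc. \vol 139 \yr 1999 \endref

\ref\key Kl01 \by J. R. Klein \paper The dualizing spectrum of a topological group \jour Math. Ann. \vol 319 \yr 2001 \endref

\ref\key Kn18 \by B. Knudsen \paper Higher enveloping algebras \jour Geom. Topol. \vol 22 \yr 2018 \endref

\ref\key Li78 \by J. P. Lin \paper Torsion in H-spaces, II \jour Ann. of Math. \vol 107 \yr 1978 \endref

\ref\key Ma70 \by J. P. May \paper A general algebraic approach to Steenrod operations \jour Lecture Notes in Math. \vol 168 \yr 1970 \endref

\ref\key MS87 \by V. B. Mehta and V. Srinivas \paper Varieties in positive characteristic with trivial tangent bundle \jour Compositio Math. \vol 64 \yr 1987 \endref

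\ref\key NS18 \by T. Nikolaus and P. Scholze \paper On topological cyclic homology \jour Acta Math. \vol 221 \yr 2018 \endref

\ref\key RW80 \by D. Ravenel and W. S. Wilson \paper The Morava $K$-theories of Eilenberg--MacLane spaces and the Conner--Floyd conjecture \jour Amer. J. Math. \vol 102 \yr 1980 \endref

\ref\key Ro05 \by J. Rognes \paper Stably dualizable groups \paperinfo arXiv:math/0502184 \endref

\ref\key We17 \by C. Westerland \paper A higher chromatic analogue of the image of $J$ \jour Geom. Topol. \vol 21 \yr 2017 \endref

\endRefs
\enddocument
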